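\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PCFh}{\ensuremath{\mathrm{PCF}_{\mathsf{H}}}}
\newcommand{\sysH}{\mathcal{H}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\lam}[2]{\lambda #1.\,#2}
\newcommand{\fix}[2]{\mathsf{fix}\,#1.\,#2}
\newcommand{\ifz}[4]{\mathsf{if}(#1,#2,#3.\,#4)}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\suc}[1]{\mathbf{S}(#1)}
\newcommand{\val}{\mathbf{v}}
\newcommand{\valw}{\mathbf{w}}
\newcommand{\num}{\mathbf{k}}
\newcommand{\sub}[2]{\{#1:=#2\}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\abs}{\mathsf{abs}}
\newcommand{\nat}{\mathsf{nat}}
\newcommand{\NF}{\mathsf{NF}}
\newcommand{\rB}{\mathtt{B}}
\newcommand{\rZ}{\mathtt{I0}}
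\newcommand{\rS}{\mathtt{IS}}
\newcommand{\rF}{\mathtt{F}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\nil}{[\,]}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\tZ}{\mathbb{O}}
\newcommand{\tS}[1]{\mathbb{S}(#1)}
\newcommand{\fset}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\iI}{{i\in I}}
\newcommand{\clo}[2]{\langle #1,#2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\trule}[3]{\dfrac{#2}{#3}\;\texttt{#1}}

\title{Hybrid Intersection Types for PCF:\\
Soundness and Completeness by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calculus \PCFh{} passes arguments by value and unfolds fixed points by
name. Barenbaum, Kesner, and Milicich designed a non-idempotent intersection
type system for it, and showed that typability characterizes evaluation to a
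value, that derivations bound the number of steps, and that tight derivations
count the steps exactly. Their proof goes through subject reduction and
subject expansion, which in turn require four substitution lemmas and several
splitting lemmas.

This work proves the same theorems, for the same calculus and the same type
system, without any of these intermediate results. We collect the typings and
the evaluations of a closure in a single function, its \emph{profile}, and
observe that profiles obey the equations of an interpreter. One induction then
gives soundness, completeness, upper bounds, and exact bounds together.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A call-by-value (CBV) language copies values, whereas a call-by-name (CBN)
language copies unevaluated expressions. A language with CBV application and
an unrestricted fixed-point operator does both. A type system that measures
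its running time must keep two kinds of accounts, and a proof that follows
typing derivations through substitution must do its work once for each kind.
The purpose of this paper is to show that this work can be avoided.

\paragraph{Non-idempotent intersection types.}
When intersections are multisets rather than sets~\cite{Gardner94,deCarvalho18},
a typing derivation records how often each part of a program is used. A
\emph{counter} on the final judgment then bounds the length of evaluation, and
the bound is exact for \emph{tight} derivations~\cite{AGK20}. The usual
proof~\cite{BKV17,AGK20} has two halves. Soundness transports a derivation
forwards along a reduction, using a substitution lemma. Completeness
transports a derivation backwards, using an anti-substitution lemma.

\paragraph{\PCFh{} and system $\sysH$.}
Barenbaum, Kesner, and Milicich~\cite{BKM24} study a hybrid variant \PCFh{} of
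Plotkin's PCF~\cite{Plotkin77}. Their system $\sysH$ types function parameters
as in CBV systems~\cite{Ehrhard12}, and recursion variables as in CBN systems.
Their main results are soundness and completeness, first with upper bounds and
then with exact bounds. The proof uses a grammar of normal forms, lemmas to
split and merge the typings of a value, two substitution and two
anti-substitution lemmas (each an induction over nine typing rules), subject
reduction and subject expansion (each an induction over eight reduction
rules), and a final induction for each direction.

\paragraph{Related work.}
The proof in~\cite{BKM24} is the only earlier proof of these theorems that we
know of. Our tools have well-known ancestors. Closures are due to
Landin~\cite{Landin64}, and the equations of Lemma~\ref{lem:eval} have the
shape of a natural semantics~\cite{Kahn87}. The closest method is that of
de~Carvalho~\cite{deCarvalho18}, who measures runs of the CBN Krivine machine
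by non-idempotent derivations. We borrow from that work the idea of typing a
closure by typing its term and its environment separately, and the
lexicographic style of induction on closures. Accattoli, Dal~Lago, and
Vanoni~\cite{ADV26} also type machine states, and merge subject reduction with
soundness. Dal~Lago and Gaboardi~\cite{DG11} assign weights to PCF closures
using linear dependent types. Finally, our sets of counters form a semiring,
and calculating with them is in the spirit of weighted relational
models~\cite{LMMP13}. No result of these works is assumed below.

\paragraph{Contributions.}
We give a short, self-contained proof of both main theorems of~\cite{BKM24}.
It rests on three choices.
\begin{itemize}
\item Arguments and fixed points are kept in an environment. We never type the
  result of a substitution, so no substitution or anti-substitution lemma
  arises.
\item The weight of a result at a multitype is \emph{defined} as the sum of its
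  weights at the individual types, so no derivation has to be split or merged.
\item A closure is tested in the same way against a multitype (with which
  counters is it typed?) and against a value (by which steps is that value
  reached?). A successful test of either kind determines the outcome of all
  tests, so soundness and completeness become one statement.
\end{itemize}
Apart from routine facts about syntax, Proposition~\ref{prop:factor} is the
only induction in the paper. The three lemmas before it are direct
verifications.

\paragraph{Structure of the paper.}
Section~\ref{sec:calculus} recalls the calculus. Section~\ref{sec:types}
recalls the type system and contains the proof. Section~\ref{sec:conclusions}
concludes.

\section{The \texorpdfstring{\PCFh}{PCFH} calculus}
\label{sec:calculus}

The \defn{terms}, \defn{values}, and \defn{numerals} of~\cite{BKM24} are,
respectively:
\begin{gather*}
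  t,s,u ::= x \mid \lam{x}{t} \mid t\,s \mid \zero \mid \suc{t}
        \mid \ifz{t}{s}{x}{u} \mid \fix{x}{t}
  \\
  \val,\valw ::= \lam{x}{t} \mid \num
  \qquad\qquad
  \num ::= \zero \mid \suc{\num}
\end{gather*}
The conditional binds $x$ in $u$, and $\alpha$-equivalent terms are identified.
There are four \defn{root steps}, each labeled by a \defn{rule name}:
\begin{align*}
  (\lam{x}{t})\,\val &\to_{\rB} t\sub{x}{\val}
  & \ifz{\zero}{s}{x}{u} &\to_{\rZ} s
  \\
  \fix{x}{t} &\to_{\rF} t\sub{x}{\fix{x}{t}}
  & \ifz{\suc{\num}}{s}{x}{u} &\to_{\rS} u\sub{x}{\num}
\end{align*}
Reduction acts on closed terms. It is generated by the root steps and by four
congruence rules, which preserve the label and allow a step on either side of
an application, under $\mathbf{S}$, or in the guard of a conditional.

The \defn{nature} $\nu$ of a value is $\abs$ for an abstraction and $\nat$ for
a numeral. The sets $\NF_\nu$ of \defn{proper normal forms} are generated
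in~\cite{BKM24} by $\lam{x}{t}\in\NF_\abs$, $\zero\in\NF_\nat$, and
$\suc{t}\in\NF_\nat$ for $t\in\NF_\nat$. Thus $\NF_\nu$ is the set of values of
nature $\nu$. We shall not need a description of the other irreducible terms.

A \defn{counter} $\cm,\cn$ is a finite multiset of rule names, and $\#\cm$ is
its cardinality. We write $t\Downarrow^{\cm}\val$ if some reduction sequence
from $t$ to the value $\val$ has $\cm$ as its multiset of labels.

\begin{lemma}[Decomposition]
\label{lem:decomp}
The following hold for closed terms, where symbols occurring only on the right
of an equivalence are existentially quantified.
\begin{enumerate}
\item $\valw\Downarrow^{\cm}\val$ iff $\val=\valw$ and $\cm=\nil$.
\item $\suc{t}\Downarrow^{\cm}\val$ iff $t\Downarrow^{\cm}\num$ and
  $\val=\suc{\num}$.
\item $t\,s\Downarrow^{\cm}\val$ iff $t\Downarrow^{\cm_1}\lam{x}{u}$,
  $s\Downarrow^{\cm_2}\valw$, $u\sub{x}{\valw}\Downarrow^{\cm_3}\val$, and
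  $\cm=[\rB]+\cm_1+\cm_2+\cm_3$.
\item $\ifz{t}{s}{x}{u}\Downarrow^{\cm}\val$ iff either
  $t\Downarrow^{\cm_1}\zero$, $s\Downarrow^{\cm_2}\val$, and
  $\cm=[\rZ]+\cm_1+\cm_2$; or $t\Downarrow^{\cm_1}\suc{\num}$,
  $u\sub{x}{\num}\Downarrow^{\cm_2}\val$, and $\cm=[\rS]+\cm_1+\cm_2$.
\item $\fix{x}{t}\Downarrow^{\cm}\val$ iff
  $t\sub{x}{\fix{x}{t}}\Downarrow^{\cm_1}\val$ and $\cm=[\rF]+\cm_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Values do not reduce, and the steps of $\suc{t}$ are exactly the steps of $t$
under $\mathbf{S}$. This gives items 1 and 2. In the other items the term is
not a value, and keeps its outermost constructor until a root step occurs. Cut
the sequence at the first root step. The earlier steps reduce the two sides of
the application independently (item 3), reduce the guard (item 4), or are
absent (item 5). For the converses, concatenate the given sequences using the
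congruence rules and the root step.
\end{proof}

\section{A Quantitative Analysis of System \texorpdfstring{$\sysH$}{H}}
\label{sec:types}

Section~\ref{sec:system} recalls the system of~\cite{BKM24}.
Section~\ref{sec:properties} introduces profiles and proves soundness and
completeness, with upper bounds (Theorem~\ref{thm:upper}) and with exact bounds
(Theorem~\ref{thm:tight}).

\subsection{The Type System \texorpdfstring{$\sysH$}{H}}
\label{sec:system}

All index sets $I$ are finite and may be empty. A \defn{type} $\tau$ is either
$\mT^?\to\mS$, of nature $\abs$, or one of $\tZ$ and $\tS{\mN}$, of nature
$\nat$. A \defn{multitype} $\mT,\mS$ is a multiset $[\tau_i]^\nu_\iI$ of types
of nature $\nu$, tagged with $\nu$, so that $\nil^\abs\neq\nil^\nat$. The
letter $\mN$ ranges over multitypes of nature $\nat$. An \defn{optional
multitype} $\mT^?$ is a multitype or $\bot$. A \defn{family}
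$\mF=\fset{\mT_i}_\iI$ is a multiset of multitypes.

Sums are multiset unions. Multitypes can be added only if they have the same
nature, and $\bot$ is neutral. \defn{Subsumption} consists of the pairs
$\mT\lhd\mT$ and $\bot\lhd\nil^\nu$.

A \defn{context} is a pair $C=(\Phi;\Gamma)$, where $\Phi$ maps variables to
families and $\Gamma$ maps variables to optional multitypes. Their domains,
that is, the sets of variables not mapped to $\fset{\,}$ and to $\bot$
respectively, must be finite and disjoint. Their union is $\dom(C)$, and
$\epsilon$ is the context with empty domain. Contexts are added pointwise; the
sum is \defn{defined} if the pointwise sums exist and the two resulting domains
are disjoint. We write $C,x:\mT^?$ for an extension of $\Gamma$ and $C,x:\mF$
for an extension of $\Phi$. Both notations require $x\notin\dom(C)$, which is
the usual convention that a bound variable does not escape its scope.

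The typing rules follow. A rule applies only if its sum of contexts is
defined, and in \texttt{t-succ} an empty sum means $\nil^\nat$.
\begin{gather*}
  \trule{t-var$_1$}{}{x:\mT\vdash^{\nil}x:\mT}
  \qquad
  \trule{t-var$_2$}{}{x:\fset{\mT}\vdash^{\nil}x:\mT}
  \qquad
  \trule{t-zero}{}{\epsilon\vdash^{\nil}\zero:[\tZ]^\nat_\iI}
  \\[2ex]
  \trule{t-abs}
    {(C_i,x:\mT_i^?\vdash^{\cm_i}t:\mS_i)_\iI}
    {\sum_i C_i\vdash^{\sum_i\cm_i}\lam{x}{t}:[\mT_i^?\to\mS_i]^\abs_\iI}
  \qquad
  \trule{t-succ}
    {C\vdash^{\cm}t:\sum_\iI\mN_i}
    {C\vdash^{\cm}\suc{t}:[\tS{\mN_i}]^\nat_\iI}
  \\[2ex]
  \trule{t-app}
    {C_1\vdash^{\cm_1}t:[\mT^?\to\mS]^\abs\qquad \mT^?\lhd\mT\qquad
     C_2\vdash^{\cm_2}s:\mT}
    {C_1+C_2\vdash^{[\rB]+\cm_1+\cm_2}t\,s:\mS}
  \\[2ex]
  \trule{t-ifZero}
    {C_1\vdash^{\cm_1}t:[\tZ]^\nat\qquad C_2\vdash^{\cm_2}s:\mS}
    {C_1+C_2\vdash^{[\rZ]+\cm_1+\cm_2}\ifz{t}{s}{x}{u}:\mS}
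  \\[2ex]
  \trule{t-ifSucc}
    {C_1\vdash^{\cm_1}t:[\tS{\mN}]^\nat\qquad \mN^?\lhd\mN\qquad
     C_2,x:\mN^?\vdash^{\cm_2}u:\mS}
    {C_1+C_2\vdash^{[\rS]+\cm_1+\cm_2}\ifz{t}{s}{x}{u}:\mS}
  \\[2ex]
  \trule{t-fix}
    {C,x:\fset{\mT_i}_\iI\vdash^{\cm}t:\mS\qquad
     (C_i\vdash^{\cm_i}\fix{x}{t}:\mT_i)_\iI}
    {C+\sum_i C_i\vdash^{[\rF]+\cm+\sum_i\cm_i}\fix{x}{t}:\mS}
\end{gather*}
A derivation is \defn{tight} if it concludes $\epsilon\vdash^{\cm}t:\nil^\nu$.
Every rule preserves the property $\dom(C)\subseteq\fv(t)$, so a closed term
can be typed only in the context $\epsilon$.

\subsection{Properties of \texorpdfstring{$\sysH$}{H}}
\label{sec:properties}

\subsubsection{Closures and Profiles}

The following finite objects are defined together. A \defn{closure}
$c=\clo{t}{e}$ is a term and an environment with $\fv(t)\subseteq\dom(e)$. An
\defn{answer} $a$ is a numeral or a closure $\clo{\lam{x}{t}}{e}$. A
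\defn{suspension} $f$ is a closure $\clo{\fix{x}{t}}{e}$. An
\defn{environment} $e$ is a finite map from variables to answers and
suspensions. The empty environment is also written $\epsilon$.

Each numeral or closure represents a closed term: $\overline{\num}=\num$ and
$\overline{\clo{t}{e}}=t^e$, where $t^e$ is obtained from $t$ by substituting
$\overline{e(x)}$ for every $x\in\dom(e)$. For an answer, $\overline{a}$ is a
value, and the nature of $a$ is that of $\overline{a}$. Under an environment
$e$ we always choose bound variables $x$ outside $\dom(e)$. Since the
substituted terms are closed, for any answer or suspension $d$ we have
\begin{equation}
\label{eq:readback}
  u^{e[x\mapsto d]}=u^e\sub{x}{\overline{d}}.
\end{equation}

We calculate with \emph{sets} of counters, identifying $\cm$ with $\{\cm\}$ and
putting $X+Y=\{\cm+\cn\mid\cm\in X,\ \cn\in Y\}$. This sum is associative and
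commutative, and distributes over arbitrary unions. The empty counter $\nil$
(``no cost'') is neutral, and the empty set $\varnothing$ (``impossible'') is
absorbing.

A \defn{test} $q$ is a multitype or a closed value. The \defn{profile}
$\sem{c}=\sem{t,e}$ of a closure $c=\clo{t}{e}$ maps tests to sets of counters:
\[
  \sem{t,e}(\val)=\{\cm\mid t^e\Downarrow^{\cm}\val\},
  \qquad\qquad
  \sem{t,e}(\mT)=\bigcup_{C\,\vdash^{\cm}\,t\,:\,\mT}\bigl(\cm+W_e(C)\bigr).
\]
The union ranges over derivable judgments, and the \defn{weight} $W_e(C)$ is
what it costs $e$ to meet the assumptions $C$. Weights are given by the
following clauses, and are $\varnothing$ in every case not listed.
\begin{itemize}
\item \emph{Answers, at types.} We set $W_{\zero}(\tZ)=\nil$,
  $W_{\suc{\num}}(\tS{\mN})=W_{\num}(\mN)$, and
  \[
    W_{\clo{\lam{x}{t}}{e}}(\mT^?\to\mS)
    =\bigcup_{C,\,x:\mT^?\,\vdash^{\cm}\,t\,:\,\mS}\bigl(\cm+W_e(C)\bigr).
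  \]
\item \emph{Answers, at tests and at $\bot$.} We set
  $W_a([\tau_i]^\nu_\iI)=\sum_i W_a(\tau_i)$ if $\nu$ is the nature of $a$, and
  $W_a(\overline{a})=W_a(\bot)=\nil$.
\item \emph{Suspensions.} We set
  $W_f(\fset{\mT_i}_\iI)=\sum_i\sem{f}(\mT_i)$.
\item \emph{Environments.} A context $C=(\Phi;\Gamma)$ \defn{fits} $e$ if $e$
  maps every variable of $\dom(\Gamma)$ to an answer and every variable of
  $\dom(\Phi)$ to a suspension. In that case
  \[
    W_e(C)=\sum_{x\,:\,e(x)\text{ answer}}W_{e(x)}(\Gamma(x))
      \;+\sum_{x\,:\,e(x)\text{ suspension}}W_{e(x)}(\Phi(x)).
  \]
\end{itemize}
This is a structural recursion: $\sem{t,e}$ and $W_{\clo{\lam{x}{t}}{e}}$ refer
only to $W_e$, which refers only to the entries of $e$, and $W_{\suc{\num}}$
refers only to $W_{\num}$. The choice of bound variables outside $\dom(e)$ is
immaterial, because derivability is invariant under permutations of variables
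and only contexts with domain inside $\dom(e)$ contribute. Note that
\begin{equation}
\label{eq:nature}
  W_a(q)\neq\varnothing\quad\Longrightarrow\quad
  \text{the answer $a$ and the test $q$ have the same nature.}
\end{equation}

\subsubsection{Lemmas for Soundness and Completeness}

The first lemma says that the premises of a typing rule can be weighed
independently of each other.

\begin{lemma}[Additivity]
\label{lem:add}
For contexts $(C_i)_\iI$, the set $\sum_i W_e(C_i)$ equals $W_e(\sum_i C_i)$ if
$\sum_i C_i$ is defined, and is empty otherwise. Consequently, for any sets
$(P_i)_\iI$ of pairs $(C,\cm)$,
\[
  \bigcup_{\substack{((C_i,\cm_i)\in P_i)_\iI\\ \sum_i C_i\text{ defined}}}
    \Bigl(\sum_i\cm_i+W_e\bigl(\sum_i C_i\bigr)\Bigr)
  \;=\;\sum_\iI\ \bigcup_{(C,\cm)\in P_i}\bigl(\cm+W_e(C)\bigr).
\]
\end{lemma}
\begin{proof}
If some $C_i$ does not fit $e$, then $\sum_i W_e(C_i)=\varnothing$, and
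$\sum_i C_i$ is undefined or does not fit $e$. Suppose that all $C_i$ fit $e$.
Disjointness of domains is then automatic, so $\sum_i C_i$ is undefined only if
some variable receives multitypes of both natures. One of these has weight
$\varnothing$ by~\eqref{eq:nature}, as required. If $\sum_i C_i$ is defined, it
fits $e$, and the equality holds variable by variable: by their definitions,
$W_a$ and $W_f$ preserve sums and send $\bot$ and $\fset{\,}$, respectively, to
$\nil$. The displayed identity follows by distributing the sum on its
right-hand side over the unions.
\end{proof}

Typing rules can therefore be read as equations between profiles. Fix the last
rule and the types in its premises, apply Lemma~\ref{lem:add} with $P_i$ the set
of pairs $(C_i,\cm_i)$ that make the $i$-th premise derivable, and take the
union over these choices. For successors, applications, and conditionals we
obtain
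\begin{align}
  \sem{\suc{t},e}([\tS{\mN_i}]^\nat_\iI)
    &=\sem{t,e}\bigl(\textstyle\sum_i\mN_i\bigr),
    \quad\text{and $\varnothing$ at all other multitypes,}
  \label{eq:succ}\\[1ex]
  \sem{t\,s,e}(\mS)
    &=[\rB]+\bigcup_{\mT^?\lhd\mT}
      \bigl(\sem{t,e}([\mT^?\to\mS]^\abs)+\sem{s,e}(\mT)\bigr),
  \label{eq:app}\\
  \sem{\ifz{t}{s}{x}{u},e}(\mS)
    &=\bigl([\rZ]+\sem{t,e}([\tZ]^\nat)+\sem{s,e}(\mS)\bigr)\;\cup
  \notag\\
    &\quad\bigcup_{\mN^?\lhd\mN}
      \bigl([\rS]+\sem{t,e}([\tS{\mN}]^\nat)
        +W_{\clo{\lam{x}{u}}{e}}(\mN^?\to\mS)\bigr).
  \label{eq:if}
\end{align}

From now on, $\sem{c}=\cn+W_a$ means that $\sem{c}(q)=\cn+W_a(q)$ for
\emph{every} test $q$, and other equations between profiles are read likewise.
If this is pronounced ``$c$ returns $a$ at cost $\cn$'', the next lemma is the
text of an interpreter.

\begin{lemma}[Evaluation Equations]
\label{lem:eval}
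\leavevmode
\begin{enumerate}
\item $\sem{x,e}=W_a$ if $e(x)=a$, and $\sem{x,e}=\sem{f}$ if $e(x)=f$.
\item $\sem{\zero,e}=W_{\zero}$ and
  $\sem{\lam{x}{t},e}=W_{\clo{\lam{x}{t}}{e}}$.
\item If $\sem{t,e}=\cn+W_{\num}$, then
  $\sem{\suc{t},e}=\cn+W_{\suc{\num}}$.
\item If $\sem{t,e}=\cn_1+W_{\clo{\lam{x}{u}}{e'}}$ and $\sem{s,e}=\cn_2+W_a$,
  then
  \[ \sem{t\,s,e}=[\rB]+\cn_1+\cn_2+\sem{u,e'[x\mapsto a]}. \]
\item If $\sem{t,e}=\cn+W_{\zero}$, then
  $\sem{\ifz{t}{s}{x}{u},e}=[\rZ]+\cn+\sem{s,e}$.\\
  If $\sem{t,e}=\cn+W_{\suc{\num}}$, then
  $\sem{\ifz{t}{s}{x}{u},e}=[\rS]+\cn+\sem{u,e[x\mapsto\num]}$.
\item If $f=\clo{\fix{x}{t}}{e}$, then
  $\sem{f}=[\rF]+\sem{t,e[x\mapsto f]}$.
\end{enumerate}
\end{lemma}
\begin{proof}
At tests that are values, $\sem{t,e}=\cn+W_a$ says that
$t^e\Downarrow^{\cm}\val$ holds exactly when $\cm=\cn$ and $\val=\overline{a}$.
At such tests each item is therefore an instance of Lemma~\ref{lem:decomp},
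using~\eqref{eq:readback}. It remains to consider tests that are multitypes.
\begin{enumerate}
\item The two variable rules give
  $\sem{x,e}(\mT)=W_e(x:\mT)\cup W_e(x:\fset{\mT})$. If $e(x)=a$, only the
  first context fits $e$, and its weight is $W_a(\mT)$. If $e(x)=f$, only the
  second fits, and its weight is $\sem{f}(\mT)$.

\item Both $\sem{\zero,e}$ and $W_{\zero}$ are $\nil$ at the multitypes
  $[\tZ]^\nat_\iI$ and $\varnothing$ at all others. For
  $a=\clo{\lam{x}{t}}{e}$, rule \texttt{t-abs} and Lemma~\ref{lem:add} give
  $\sem{\lam{x}{t},e}([\tau_i]^\abs_\iI)=\sum_i W_a(\tau_i)
  =W_a([\tau_i]^\abs_\iI)$. Both sides are empty at multitypes of nature
  $\nat$.

\item At $[\tS{\mN_i}]^\nat_\iI$, equation~\eqref{eq:succ} gives
  \[
    \textstyle
    \cn+W_{\num}(\sum_i\mN_i)=\cn+\sum_i W_{\num}(\mN_i)
    =\cn+W_{\suc{\num}}([\tS{\mN_i}]^\nat_\iI).
  \]
  Both sides are empty at all other multitypes.

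\item The contexts that fit $e'[x\mapsto a]$ are those of the form $C,x:\mT^?$
  with $C$ fitting $e'$, and their weight is $W_{e'}(C)+W_a(\mT^?)$. Moreover,
  $W_a(\mT^?)$ is the union of the sets $W_a(\mT)$ over all $\mT$ with
  $\mT^?\lhd\mT$. This is trivial if $\mT^?\neq\bot$. If $\mT^?=\bot$, both
  sides are $\nil$, since exactly one of $\nil^\abs$ and $\nil^\nat$ has the
  nature of $a$. Hence
  \begin{equation}
  \label{eq:bind}
    \sem{u,e'[x\mapsto a]}(\mS)
    =\bigcup_{\mT^?\lhd\mT}
      \bigl(W_{\clo{\lam{x}{u}}{e'}}(\mT^?\to\mS)+W_a(\mT)\bigr)
  \end{equation}
  for any answers $\clo{\lam{x}{u}}{e'}$ and $a$. Inserting the two hypotheses
  into~\eqref{eq:app} gives $[\rB]+\cn_1+\cn_2$ plus this same union.

\item Insert the hypothesis into~\eqref{eq:if}. In the first case, use
  $W_{\zero}([\tZ]^\nat)=\nil$ and $W_{\zero}([\tS{\mN}]^\nat)=\varnothing$. In
  the second case $W_{\suc{\num}}([\tZ]^\nat)=\varnothing$, and what remains is
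  \[
    [\rS]+\cn+\bigcup_{\mN^?\lhd\mN}
      \bigl(W_{\num}(\mN)+W_{\clo{\lam{x}{u}}{e}}(\mN^?\to\mS)\bigr).
  \]
  The union is $\sem{u,e[x\mapsto\num]}(\mS)$ by~\eqref{eq:bind}, because
  $W_{\num}$ is empty at multitypes of nature $\abs$.

\item Rule \texttt{t-fix} and Lemma~\ref{lem:add} give
  \[
    \sem{f}(\mS)=[\rF]+\bigcup_{C,\,x:\fset{\mT_i}_\iI\,\vdash^{\cm}\,t\,:\,\mS}
      \Bigl(\cm+W_e(C)+\sum_\iI\sem{f}(\mT_i)\Bigr),
  \]
  where the family $\fset{\mT_i}_\iI$ also varies. The contexts that fit
  $e[x\mapsto f]$ are those of the form $C,x:\fset{\mT_i}_\iI$ with $C$ fitting
  $e$, and their weight is $W_e(C)+\sum_i\sem{f}(\mT_i)$. So the union is
  $\sem{t,e[x\mapsto f]}(\mS)$.
  \qedhere
\end{enumerate}
\end{proof}

Any counter in a profile, whether it comes from a typing or from a reduction,
forces this interpreter to terminate.

\begin{proposition}[Factorization]
\label{prop:factor}
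If $\cm\in\sem{c}(q)$ for some test $q$, then $\sem{c}=\cn+W_a$ for some
counter $\cn$ and some answer $a$.
\end{proposition}
\begin{proof}
By lexicographic induction on $(\#\cm,|c|)$, for all tests at once, where $|c|$
is the number of symbols in $c$, including its environment. Items refer to
Lemma~\ref{lem:eval}.
\begin{itemize}
\item If $c$ is $\clo{\zero}{e}$, $\clo{\lam{x}{t}}{e}$, or $\clo{x}{e}$ with
  $e(x)$ an answer, items 1 and 2 give the claim with $\cn=\nil$.

\item $c=\clo{x}{e}$ with $e(x)=f$. Then $\sem{c}=\sem{f}$ by item 1, and
  $|f|<|c|$, so the induction hypothesis (IH) applies to $f$.

\item $c=\clo{\suc{t}}{e}$. By Lemma~\ref{lem:decomp} if $q$ is a value, and
  by~\eqref{eq:succ} if $q$ is a multitype, $\cm\in\sem{t,e}(q')$ for a test
  $q'$ of nature $\nat$. The closure $\clo{t}{e}$ is smaller than $c$, so
  $\sem{t,e}=\cn+W_a$ by the IH. By~\eqref{eq:nature}, $a$ is a numeral, and
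  item 3 gives the claim.

\item $c=\clo{t\,s}{e}$. By Lemma~\ref{lem:decomp} or~\eqref{eq:app}, there are
  tests $q_1,q_2$, with $q_1$ of nature $\abs$, such that $\sem{t,e}(q_1)$ and
  $\sem{s,e}(q_2)$ each contain a counter of cardinality less than $\#\cm$. By
  the IH, $\sem{t,e}=\cn_1+W_{a_1}$ and $\sem{s,e}=\cn_2+W_{a_2}$.
  By~\eqref{eq:nature}, $a_1$ has the form $\clo{\lam{x}{u}}{e'}$, so item 4
  applies.

\item $c=\clo{\ifz{t}{s}{x}{u}}{e}$. By Lemma~\ref{lem:decomp}
  or~\eqref{eq:if}, there is a test $q'$ of nature $\nat$ such that
  $\sem{t,e}(q')$ contains a counter of cardinality less than $\#\cm$. By the
  IH and~\eqref{eq:nature}, $\sem{t,e}=\cn_1+W_{\num}$ for a numeral $\num$, so
  item 5 applies.

\item $c=\clo{\fix{x}{t}}{e}$. Item 6 applies.
\end{itemize}
In the last three cases we have obtained $\sem{c}=\cn'+\sem{c'}$ for a closure
$c'$ and a counter $\cn'\neq\nil$. Hence $\cm=\cn'+\cm'$ with
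$\cm'\in\sem{c'}(q)$ and $\#\cm'<\#\cm$. The IH gives $\sem{c'}=\cn''+W_a$, and
therefore $\sem{c}=(\cn'+\cn'')+W_a$.
\end{proof}

\subsubsection{Soundness and Completeness of System
\texorpdfstring{$\sysH$}{H}}

Let $t$ be a closed term. It can be typed only in the empty context, and
$W_\epsilon(\epsilon)=\nil$. So $\sem{t,\epsilon}(\mT)$ is exactly the set of
counters with which system $\sysH$ gives $t$ the multitype $\mT$. If $t$ is
typable, \emph{or} if $t$ reduces to a value, Proposition~\ref{prop:factor}
thus provides $\cn$ and $a$ with $\sem{t,\epsilon}=\cn+W_a$. Reading this
equation at a value, at an arbitrary multitype, and at an empty multitype, we
get, for all $\cm$:
\begin{align}
  t\Downarrow^{\cm}\val
    &\iff \cm=\cn\text{ and }\val=\overline{a},
  \label{eq:value}\\
  C\vdash^{\cm}t:\mT
    &\iff C=\epsilon\text{ and }\cm\in\cn+W_a(\mT),
  \label{eq:type}\\
  \epsilon\vdash^{\cm}t:\nil^\nu
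    &\iff \cm=\cn\text{ and $a$ has nature $\nu$}.
  \label{eq:tight}
\end{align}

The two theorems of~\cite[Section 3.2.3]{BKM24} follow. The first is written
there as an equivalence in which $\Phi,\Gamma,\cm,\mT$ are left unquantified.
We make the quantifiers explicit, together with the fact that the multitype and
the normal form have the same nature.

\begin{theorem}[Soundness and Completeness with Upper Bounds]
\label{thm:upper}
For every closed term $t$ and every $\nu\in\{\abs,\nat\}$:
\begin{enumerate}
\item If $\Phi;\Gamma\vdash^{\cm}t:\mT$ and $\mT$ has nature $\nu$, then there
  is a sequence $t=t_0\to_{\rho_1}\cdots\to_{\rho_n}t_n$ with $t_n\in\NF_\nu$
  and $\#\cm\geq n$. In fact, $[\rho_1,\dots,\rho_n]$ is a submultiset of
  $\cm$.
\item If $t=t_0\to_{\rho_1}\cdots\to_{\rho_n}t_n$ with $t_n\in\NF_\nu$, then
  $\Phi;\Gamma\vdash^{\cm}t:\mT$ for some $\Phi,\Gamma$, some $\mT$ of nature
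  $\nu$, and some $\cm$ with $\#\cm\geq n$.
\end{enumerate}
\end{theorem}
\begin{proof}
Either hypothesis provides $\cn$ and $a$ as above. For item 1, we have
$\cm\in\cn+W_a(\mT)$ by~\eqref{eq:type}. Hence $\cn$ is a submultiset of $\cm$,
and $\overline{a}\in\NF_\nu$ by~\eqref{eq:nature}. The required sequence exists
because $t\Downarrow^{\cn}\overline{a}$ by~\eqref{eq:value}. For item 2,
\eqref{eq:value} gives $\cn=[\rho_1,\dots,\rho_n]$ and $\overline{a}=t_n$, so
$\epsilon\vdash^{\cn}t:\nil^\nu$ by~\eqref{eq:tight}.
\end{proof}

\begin{theorem}[Tight Soundness and Completeness]
\label{thm:tight}
For every closed term $t$, every $\nu\in\{\abs,\nat\}$, and every counter
$\cm$, these conditions are equivalent:
\begin{enumerate}
\item There is a tight derivation of $\epsilon\vdash^{\cm}t:\nil^\nu$.
\item There is a sequence $t=t_0\to_{\rho_1}\cdots\to_{\rho_n}t_n$ with
  $t_n\in\NF_\nu$ and $\cm=[\rho_1,\dots,\rho_n]$.
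\end{enumerate}
\end{theorem}
\begin{proof}
Either condition provides $\cn$ and $a$ as above. By~\eqref{eq:tight}
and~\eqref{eq:value}, both conditions then say that $\cm=\cn$ and that $a$ has
nature $\nu$.
\end{proof}

As an illustration, take the doubling program of~\cite{BKM24},
\[
  t=(\fix{g}{\lam{y}{\ifz{y}{\zero}{z}{\suc{\suc{g\,z}}}}})\,\suc{\zero}.
\]
The equations of Lemma~\ref{lem:eval} compute
$\sem{t,\epsilon}=[\rF,\rB,\rS,\rF,\rB,\rZ]+W_{\suc{\suc{\zero}}}$. The test
$\suc{\suc{\zero}}$ shows that $t$ reduces to this numeral in six steps, and
the test $\nil^\nat$ shows that $t$ has a tight derivation with the same
counter.

\section{Conclusions}
\label{sec:conclusions}

Soundness and completeness of system $\sysH$, with upper bounds and with exact
bounds, are readings of the single equation $\sem{t,\epsilon}=\cn+W_a$. The
same equation shows that a closed irreducible term which is not a value has no
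type, and that all reductions of a term to a value have the same result and the
same multiset of steps. The hybrid character of the calculus appears in two
clauses of the definition of weight: an answer is charged once for each type,
and a suspension once for each multitype.

The argument never compares the profile of $\clo{t}{e}$ with the typings of
$t^e$, except when $e$ is empty. That comparison is the content of the
substitution lemmas, and leaving it out is what makes the proof short. For the
same reason, we do not reprove subject reduction and subject expansion for
arbitrary judgments. They have their own interest, but the two main theorems do
not need them. It would be interesting to see whether profiles also shorten the
proofs for open or strong evaluation, where results are no longer closed
values.

\end{document}
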